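# A short, self-contained proof of optimal mixing for colorings of line graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Zhang and Zhang proved that Glauber dynamics for proper colorings of an $n$-vertex line graph of maximum degree $\Delta$ mixes in $O_\Delta(n\log n)$ steps with $(1+o(1))\Delta$ colors. Haqi recently replaced their matrix trickle-down argument by a short Bochner computation. Both proofs, however, obtain the $n\log n$ bound from the entropy factorization theorem of Chen, Liu and Vigoda. We give a complete proof that uses only textbook inequalities. The new step is to reveal each vertex with probability $t$ and show that the revealed relative entropy $F(t)$ satisfies $-F''\le KF'$ on all of $[0,1]$. No local-to-global theorem, block dynamics or shattering lemma is needed. The argument also gives $O_\delta(n\log n)$ mixing, with no dependence on $\Delta$, when $q\ge\max\{\Delta+5,(1+\delta)\Delta\}$.

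## 1. Introduction

Let $G$ be the line graph of a finite simple graph. Write $V$ for its vertex set, let $n=|V|$, and let $\Delta\ge1$ be an upper bound on its degrees. Each vertex $v$ has a list $L_v\subseteq[q]$, with *slack*
$$\beta_v=|L_v|-\deg v.$$
For ordinary $q$-colorings, $\beta_v\ge q-\Delta$. Let $\mu$ be the uniform distribution on the set $\Omega$ of proper list colorings. Expectations, variances and $L^2$ norms refer to $\mu$ unless marked otherwise. Logarithms are natural.

Let $P_v$ be the conditional expectation given all colors except that of $v$. The *Glauber dynamics* is the Markov chain $P=\frac1n\sum_vP_v$. Its *modified log-Sobolev constant* is the largest $\rho$ such that
$$\rho\,\mathbb E[f\log f]\le \mathbb E[(f-Pf)\log f]\qquad\text{for all } f>0 \text{ with } \mathbb Ef=1.$$

Suppose that all but $k\ge2$ vertices have been properly colored by $\tau$. The *local walk* of $\tau$ moves between pairs (uncolored vertex, feasible color). From $(u,b)$ it chooses another uncolored vertex $v$ uniformly, draws a color $c$ for $v$ from $\mu$ conditioned on $\tau$ and on $x_u=b$, and moves to $(v,c)$.

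### Previous results

Building on the matrix trickle-down theorem of Abdolazimi, Liu and Oveis Gharan [1], Wang, Zhang and Zhang [13] proved the following. Let $G$ have maximum degree $\Delta\ge2$. Suppose that all lists equal $[q]$ with $q\ge\Delta+20028\,\Delta/\log\Delta$, or that every slack exceeds
$$\max\Big\{\frac{10\Delta}{\log\Delta},\ 57\big(\Delta^{0.55}\log^{7/2}\Delta+2\Delta^{0.05}\log^{3/2}\Delta\big)\Big\}+1.$$
Then:

- **(A)** The spectral gap of $P$ exceeds $n^{-10/9}$ (up to a constant factor for lists), and the mixing time is $O(n^{19/9}\log q)$.
- **(B)** Every local walk has second eigenvalue at most $\frac1{9(k-1)}$.
- **(C)** The modified log-Sobolev constant is $\Omega_\Delta(1/n)$, and the mixing time is $O_\Delta(n\log n)$.

The simplest previous proof of $O_\Delta(n\log n)$ mixing that we know is due to Haqi [9], and it needs only $q\ge\Delta+5$. Using the discrete Bochner method [3, 4, 8], he obtains a spectral gap of at least $(q-\Delta-4)/(qn)$. He then invokes three further results:

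1. the universality of spectral independence [2];
2. the theorem of Chen, Liu and Vigoda [5], which gives a modified log-Sobolev constant $\Omega_{\Delta,q}(1/n)$;
3. Jerrum's coupling [10], which makes the mixing time uniform in $q$.

Li and Oveis Gharan [12] independently found the same Bochner inequality. They deduced polynomial mixing for list colorings of line graphs with slack at least $5$.

### Results

**Theorem 1.** Suppose $\beta_v\ge\beta\ge5$ for all $v$. Put
$$M=(1-1/\beta)^{-\Delta}\le(5/4)^\Delta,\qquad C=\exp(40M^2+320M^4\Delta).$$

- **(a)** The spectral gap of $P$ is at least $(1-4/\beta)/n$, and the mixing time is $O(n^2\log q)$.
- **(b)** Every local walk has second eigenvalue at most $\frac{4}{(\beta-4)(k-1)}$.
- **(c)** The modified log-Sobolev constant is at least $1/(Cn)$. For $0<\varepsilon<1$,
$$t_{\rm mix}(\varepsilon)\le\lceil n\log(2n/\varepsilon)\rceil+\lceil Cn\log(2nM/\varepsilon^2)\rceil.$$

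This contains (A), (B) and (C) at full strength. Either hypothesis of [13] makes every slack at least $65$, since $114(\log2)^{3/2}>65$. With $\beta=65$ we have $1-4/\beta>2^{-1/9}\ge n^{-1/9}$ and $4/(\beta-4)<1/9$. The constants $M$ and $C$ are bounded in terms of $\Delta$ alone.

A few more lines remove the dependence on the degree when the slack is linear.

**Theorem 2.** Fix $\delta>0$. If every slack is at least $\max\{5,\delta\Delta\}$, then the modified log-Sobolev constant is $\Omega_\delta(1/n)$ and the mixing time is $O_\delta(n\log n)$, uniformly in $\Delta$ and $q$.

### What is new, and why it is simpler

The threshold $5$ and the sum-of-squares computation in Section 3 are due to [9] and [12]. We reproduce that short computation in full. Our contribution is to replace everything that comes after it.

Most of the work in the existing proof lies inside [5]. That argument turns spectral independence into local entropy contraction, and derives a block factorization from a local-to-global theorem. It then shows that a random block shatters into small components, factorizes entropy over the components, and bounds each component separately.

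Section 4 replaces all of this by one differential inequality. The new ingredient is inequality (10), an estimate on a single edge of $G$, which makes blocks and components unnecessary. We also finish the Bochner computation with a Cauchy–Schwarz step that keeps track of each vertex's own slack. This gives (b), and it makes all constants uniform in the list sizes, so no separate argument for large $q$ is needed. Neither (B) nor the $q$-independent modified log-Sobolev bound in (C) is obtained in [9]. To our knowledge, Theorem 2 is new.

Some other ideas are borrowed. The Cauchy–Schwarz step is Hörmander's $L^2$ duality argument, familiar from proofs of the Brascamp–Lieb inequality. Bounding a second difference of entropy by a covariance comes from [5]. Revealing random coordinates is standard; see [5, 6]. We use no theorem from these papers.

## 2. Preliminaries

From now on $\beta_v\ge\beta\ge5$. Sums over $u\ne v$ or $u\sim v$ run over **ordered** pairs. We write $D(\cdot\|\cdot)$ for relative entropy, and $\nu_S$ for the marginal of a distribution $\nu$ on $S\subseteq V$.

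Besides the chain rule and convexity of $D$, we use three textbook facts. Here $\alpha,\alpha'$ are probability vectors.

- *Pinsker's inequality:* $\|\alpha-\alpha'\|_1^2\le2D(\alpha\|\alpha')$.
- *Doeblin–Dobrushin contraction:* if a stochastic matrix $Q$ satisfies $\sum_c\min\{Q(b,c),Q(b',c)\}\ge\eta$ for all $b,b'$, then $\|\alpha Q-\alpha'Q\|_1\le(1-\eta)\|\alpha-\alpha'\|_1$.
- *Mixing from a gap* [11, Theorem 12.4]: a reversible chain on $\Omega$ with uniform stationary distribution, nonnegative spectrum and spectral gap $\gamma$ mixes in $O(\gamma^{-1}\log|\Omega|)$ steps.

We also need three standard observations about colorings.

**Conditioning.** Given the colors on a set $S$, the remaining colors form a uniform list coloring of $G-S$, where each list loses the colors of its neighbors in $S$. The graph $G-S$ is again a line graph, degrees do not increase, and slacks do not decrease. So everything we prove for $\mu$ holds for its conditionals, with the same $\Delta$, $\beta$ and $M$.

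**Connectivity.** The set $\Omega$ is nonempty by greedy coloring, and any $x,y\in\Omega$ are joined by single-vertex recolorings. Indeed, suppose $x_v\ne y_v$. Each neighbor $u$ of $v$ with $x_u=y_v$ already disagrees with $y$. Give each such neighbor another available color, and then give $v$ the color $y_v$. This increases the number of agreements with $y$.

**Marginals** (see [7, 9]). For every $v$ and every $c\in L_v$,
$$\mu_v(c)\ge\frac1{M|L_v|}\qquad\text{and}\qquad |L_v|\le M\beta_v.\tag{1}$$
To prove the first bound, note that a vertex has color $c$ with probability at most $1/\beta$, given any information about the other vertices. Exposing the neighbors of $v$ one at a time, we find that all of them avoid $c$ with probability at least $(1-1/\beta)^\Delta=1/M$. Given this event, $v$ has color $c$ with probability at least $1/|L_v|$. The second bound holds because $|L_v|/\beta_v\le1+\Delta/\beta\le M$.

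## 3. Variance

**Lemma 3.** For every $g:\Omega\to\mathbb R$,
$$\operatorname{Var}g\le\sum_v\frac{\beta_v}{\beta_v-4}\,\|g-P_vg\|^2.\tag{2}$$
In particular, if each $\varphi_v$ depends only on the color of $v$, then
$$\sum_{u\ne v}\operatorname{Cov}(\varphi_u,\varphi_v)\le\sum_v\frac4{\beta_v-4}\operatorname{Var}\varphi_v.\tag{3}$$

*Proof.* Call $c\in L_v$ *available* at $v$ in the coloring $x$ if no neighbor of $v$ has color $c$. The number $a_v(x)$ of available colors is at least $\beta_v$ and does not depend on $x_v$. Define $\nabla_{v,c}\psi(x)=\psi(x)-\psi(x^{v\leftarrow c})$ if $c$ is available, and $\nabla_{v,c}\psi(x)=0$ otherwise. Put
$$H_v=\sum_c\nabla_{v,c}=a_v(I-P_v),\qquad H=\sum_vH_v.$$
Then $H$ is the Laplacian of the graph on $\Omega$ whose edges are single-vertex recolorings. This graph is connected, so there is a function $\psi$ with $H\psi=g-\mathbb Eg$. Expanding the square gives
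$$\operatorname{Var}g=\|H\psi\|^2=\sum_v\|H_v\psi\|^2+\sum_{u\ne v}\mathbb E\sum_{b,c}\nabla_{u,b}\psi\,\nabla_{v,c}\psi.\tag{4}$$

Fix $u\ne v$. The last sum involves only triples $(x,b,c)$ in which $b\ne x_u$ is available at $u$ and $c\ne x_v$ is available at $v$. Call such a triple a *clash* if $u\sim v$ and $b=c$.

If the triple is not a clash, then both changes can be made together. We get four proper colorings $x^{ij}$, where $i,j\in\{0,1\}$ record whether $u$ and $v$ were changed. Each corner of this square, with its two moves along the square, is again a non-clashing triple. So the non-clashing triples split into groups of four. With $\psi_{ij}=\psi(x^{ij})$, each group contributes $1/|\Omega|$ times
$$\sum_{i,j}(\psi_{ij}-\psi_{1-i,j})(\psi_{ij}-\psi_{i,1-j})=(\psi_{00}-\psi_{10}-\psi_{01}+\psi_{11})^2\ge0.$$

The clashes contribute $\mathbb E\sum_c\sum_{u\sim v}\nabla_{u,c}\psi\,\nabla_{v,c}\psi$ in total. Here, and only here, we use that the vertices of $G$ are the edges of a simple graph. Summing over the vertices $w$ of that graph, for any $z\in\mathbb R^V$,
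$$\sum_{u\sim v}z_uz_v=\sum_w\Big(\sum_{v\ni w}z_v\Big)^2-2\sum_vz_v^2\ \ge\ -2\sum_vz_v^2.$$
Apply this with $z_v=\nabla_{v,c}\psi(x)$. The mean squared difference of two independent copies of a random variable is twice its variance, so
$$\mathbb E\sum_c(\nabla_{v,c}\psi)^2=2\,\mathbb E\big[a_v(\psi-P_v\psi)^2\big]\le\frac2{\beta_v}\|H_v\psi\|^2.$$
Hence (4) gives
$$\operatorname{Var}g\ge\sum_v(1-4/\beta_v)\|H_v\psi\|^2.\tag{5}$$

Since $P_vH_v\psi=0$, Cauchy–Schwarz and (5) now yield
$$\operatorname{Var}g=\langle g,H\psi\rangle=\sum_v\langle g-P_vg,H_v\psi\rangle\le\Big(\sum_v\frac{\beta_v}{\beta_v-4}\|g-P_vg\|^2\Big)^{1/2}(\operatorname{Var}g)^{1/2}.$$
This proves (2). For (3), take $g=\sum_v\varphi_v$ and note that $\|g-P_vg\|^2=\|\varphi_v-P_v\varphi_v\|^2\le\operatorname{Var}\varphi_v$. ∎

## 4. Entropy

Fix any probability distribution $\nu$ on $\Omega$. For $S\subseteq V$ and $v\notin S$, define
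$$h(S)=D(\nu_S\|\mu_S),\qquad h(v\mid S)=h(S+v)-h(S),$$
where $S+v$ means $S\cup\{v\}$. By the chain rule, $h(v\mid S)\ge0$. Our goal is the following approximate tensorization of entropy.

**Proposition 4.** $\displaystyle h(V)\le C\sum_vh(v\mid V-v)$.

We first bound how much the quantities $h(v\mid S)$ can drop when one more vertex is revealed. Let
$$J(S)=\sum_{\substack{u\ne v\\u,v\notin S}}\big[h(v\mid S)-h(v\mid S+u)\big].$$

**Lemma 5.** Let $K_1=40M^2$ and $K_2=320M^4$. For every $S\subseteq V$,
$$J(S)\le K_1\sum_{v\notin S}h(v\mid S),\tag{6}$$
$$J(S)\le K_2\sum_{\substack{u\sim v\\u,v\notin S}}h(v\mid S+u).\tag{7}$$

*Proof.* It suffices to treat $S=\varnothing$. For general $S$, apply that case to $\nu$ and $\mu$ conditioned on the colors on $S$, and average over these colors with respect to $\nu_S$. By the chain rule, this turns each $h(T)$ into $h(S\cup T)-h(S)$, which gives (6) and (7) for $S$.

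Let $f_v=\nu_v/\mu_v$ and $f_{uv}=\nu_{\{u,v\}}/\mu_{\{u,v\}}$ be the marginal densities, and let $d_v=\|\nu_v-\mu_v\|_1$. Since $\log s\le s-1$,
$$h(v)-h(v\mid u)=\mathbb E_\nu\log\frac{f_uf_v}{f_{uv}}\le\mathbb E[f_uf_v]-1=\operatorname{Cov}(f_u,f_v).$$
Under $\mu$, the color of an isolated vertex is independent of all other colors. So only the set $V'$ of non-isolated vertices contributes to these covariances. Apply (3) with $\varphi_v=f_v$ on $V'$ and $\varphi_v=0$ elsewhere. Since $\frac4{\beta_v-4}\le\frac{20}{\beta_v}\le\frac{20M}{|L_v|}$, we get
$$J(\varnothing)\le\sum_{v\in V'}\frac{20M}{|L_v|}\operatorname{Var}f_v.\tag{8}$$
By (1), $\operatorname{Var}f_v=\sum_{c\in L_v}(\nu_v(c)-\mu_v(c))^2/\mu_v(c)\le M|L_v|\,d_v^2$. Therefore
$$J(\varnothing)\le20M^2\sum_{v\in V'}d_v^2.\tag{9}$$
Pinsker's inequality says $d_v^2\le2h(v)$, and this proves (6).

For (7), we claim that every edge $uv$ of $G$ satisfies
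$$d_u^2+d_v^2\le16M^2\big[h(v\mid u)+h(u\mid v)\big].\tag{10}$$
Let $Q(b,c)=\mu(x_v=c\mid x_u=b)$, so that $\mu_uQ=\mu_v$. Applying (1) to $\mu$ conditioned on $x_u=b$ gives $Q(b,c)\ge1/(M|L_v|)$ for all $c\in L_v\setminus\{b\}$. Thus any two rows of $Q$ overlap in mass at least $\frac{|L_v|-2}{M|L_v|}\ge\frac1{2M}$.

Next, $h(v\mid u)$ is the relative entropy of $\nu_{\{u,v\}}$ with respect to the distribution $\nu_u(b)Q(b,c)$. Applying Pinsker's inequality and taking the marginal on $v$ gives $\|\nu_v-\nu_uQ\|_1\le\sqrt{2h(v\mid u)}$. Hence
$$d_v\le\|\nu_v-\nu_uQ\|_1+\|\nu_uQ-\mu_uQ\|_1\le\sqrt{2h(v\mid u)}+\Big(1-\frac1{2M}\Big)d_u.$$
Adding the same inequality with $u$ and $v$ exchanged, we obtain
$$d_u+d_v\le2M\Big(\sqrt{2h(v\mid u)}+\sqrt{2h(u\mid v)}\Big).$$
Squaring gives (10). Every vertex of $V'$ lies on an edge, so summing (10) over the edges and using (9) proves (7). ∎

*Proof of Proposition 4.* Let $S$ contain each vertex independently with probability $t$, and write $\mathbf E_t$ for expectation over $S$. Consider the polynomial
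$$F(t)=\mathbf E_t\,h(S).$$
This expectation is linear in the inclusion probability of each single vertex. Differentiating one vertex at a time gives, for $0<t<1$,
$$F'(t)=\sum_v\mathbf E_t\big[h(v\mid S)\,\big|\,v\notin S\big],$$
$$-F''(t)=\sum_{u\ne v}\mathbf E_t\big[h(v\mid S)-h(v\mid S+u)\,\big|\,u,v\notin S\big]=\frac{\mathbf E_tJ(S)}{(1-t)^2}.$$
At the endpoints, $F(0)=0$, $F(1)=h(V)$ and $F'(1)=\sum_vh(v\mid V-v)$.

The right side of (6) has expectation $K_1(1-t)F'(t)$. So
$$-(1-t)F''(t)\le K_1F'(t).\tag{11}$$
This degenerates at $t=1$, which is where (7) helps. Each term on the right of (7) requires two vertices to lie outside $S$, so the factor $(1-t)^2$ cancels:
$$-F''(t)\le K_2\sum_{u\sim v}\mathbf E_t\big[h(v\mid S+u)\,\big|\,u,v\notin S\big].$$
Since $u\in S$ with probability $t$, and $h(v\mid S)\ge0$,
$$t\,\mathbf E_t\big[h(v\mid S+u)\,\big|\,u,v\notin S\big]=\mathbf E_t\big[\mathbf 1_{u\in S}\,h(v\mid S)\,\big|\,v\notin S\big]\le\mathbf E_t\big[h(v\mid S)\,\big|\,v\notin S\big].$$
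Each $v$ has at most $\Delta$ neighbors, so
$$-tF''(t)\le K_2\Delta F'(t).\tag{12}$$

Adding (11) and (12) gives $-F''\le KF'$ with $K=K_1+K_2\Delta$. Thus $e^{Kt}F'(t)$ is nondecreasing, and $F'(t)\le e^KF'(1)=CF'(1)$ on $[0,1]$. Integrating gives $F(1)\le CF'(1)$, as required. ∎

## 5. Proof of Theorem 1

The remaining deductions are routine.

**(a)** Each $P_v$ is an orthogonal projection. So $P$ has nonnegative spectrum, and $\sum_v\|g-P_vg\|^2=n\langle g,(I-P)g\rangle$. By (2), the gap is at least $(1-4/\beta)/n\ge1/(5n)$. Since $|\Omega|\le q^n$, the mixing time is $O(n^2\log q)$.

**(b)** By conditioning, we may assume that no vertex is precolored and that $G$ has $k$ vertices. The local walk $W$ is reversible with respect to $\pi(v,c)=\mu_v(c)/k$. A function $\varphi$ of $\pi$-mean zero is a family of one-vertex functions $\varphi_v$ with $\sum_v\mathbb E\varphi_v=0$. By (3),
$$k(k-1)\langle\varphi,W\varphi\rangle_\pi=\sum_{u\ne v}\mathbb E[\varphi_u\varphi_v]=\sum_{u\ne v}\operatorname{Cov}(\varphi_u,\varphi_v)-\sum_v(\mathbb E\varphi_v)^2\le\frac{4k}{\beta-4}\|\varphi\|_\pi^2.$$

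**(c)** Let $f>0$ with $\mathbb Ef=1$, and put $\nu=f\mu$. Jensen's inequality gives $P_v\log f\le\log P_vf$. Together with Proposition 4, this yields
$$\mathbb E[(f-Pf)\log f]=\frac1n\sum_v\mathbb E\big[f(\log f-P_v\log f)\big]\ge\frac1n\sum_vh(v\mid V-v)\ge\frac{\mathbb E[f\log f]}{Cn}.$$
This is the modified log-Sobolev inequality. For any distribution $\nu$ we have $D(\nu P_v\|\mu)=h(V-v)$, so convexity and Proposition 4 also give
$$D(\nu P\|\mu)\le\frac1n\sum_vh(V-v)\le\Big(1-\frac1{Cn}\Big)D(\nu\|\mu).\tag{13}$$

Now start the chain anywhere and run it for $\lceil n\log(2n/\varepsilon)\rceil$ steps. With probability at least $1-\varepsilon/2$, every vertex is chosen. Condition on any sequence of chosen vertices with this property, and let $\nu$ be the resulting law. Given the past, the last update of $v$ produces any specified color with probability at most $1/\beta_v$. By (1), for every $y\in\Omega$,
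$$\nu(y)\le\prod_v\frac1{\beta_v}\le\prod_v\frac M{|L_v|}\le M^n\mu(y).$$
So $D(\nu\|\mu)\le n\log M\le nM$. By (13), another $\lceil Cn\log(2nM/\varepsilon^2)\rceil$ steps reduce the relative entropy to at most $\varepsilon^2/2$. By Pinsker's inequality, the total variation distance is then at most $\varepsilon/2$. Adding the probability that some vertex was missed gives distance at most $\varepsilon$. ∎

## 6. Proof of Theorem 2

This section is not needed for Theorem 1. Take $\beta=\max\{5,\delta\Delta\}$, so that $M\le e^{\Delta/(\beta-1)}\le e^{5/(4\delta)}$. We improve $K_1$ and then integrate more carefully.

For $R\ge5$ and $0\le s\le R$,
$$(s-1)^2\le\frac{3R}{\log R}\,(s\log s-s+1).$$
Indeed, the ratio
$$\frac{s\log s-s+1}{(s-1)^2}=\int_0^1\frac{1-r}{1+r(s-1)}\,dr$$
decreases in $s$, and at $s=R$ it is at least $\frac{\log R-1}R\ge\frac{\log R}{3R}$.

By (1), $f_v\le R$ for $R=M|L_v|\ge\beta$. Taking $s=f_v$ and averaging gives $\operatorname{Var}f_v\le\frac{3M|L_v|}{\log\beta}h(v)$. Substituting this in (8) shows that (6), and hence (11), holds with
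$$K_1=\frac{60M^2}{\log\beta}.$$

Inequalities (11) and (12) say that $(1-t)^{-K_1}F'(t)$ and $t^{K_2\Delta}F'(t)$ are nondecreasing. Let $t_0=\Delta/(\Delta+1)$. For $t\ge t_0$, the second monotonicity gives
$$F'(t)\le(1+1/\Delta)^{K_2\Delta}F'(1)\le e^{K_2}F'(1).$$
For $t\le t_0$, the first gives $F'(t)\le(\Delta+1)^{K_1}F'(t_0)$. So Proposition 4, and with it Theorem 1(c), holds with $C$ replaced by
$$\exp\Big(320M^4+60M^2\,\frac{\log(\Delta+1)}{\log\beta}\Big).$$
Since $\Delta+1\le(1+1/\delta)\beta$ and $\beta\ge5$, this is bounded in terms of $\delta$ alone. ∎
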